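# Exact recovery of an arbitrary planted subgraph: sharp thresholds and optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A copy of a graph Γ is planted with edge probability p in G(n,q). Huleihel stated that exact recovery is governed, up to a constant C, by the minimal maximum subgraph density of Γ, and conjectured that C = 1. We show that the sufficiency half of this statement fails for every C, and we replace it with three results.

1. For every graph and all q < p < 1, we give necessary and sufficient conditions in terms of the number of nearby copies. For weak signals the two conditions differ by a factor 2, which is optimal.
2. For every graph and bounded likelihood ratios, we prove a sharp threshold. For weak signals it equals a Gaussian width of the graph.
3. For graphs whose edges can be recovered from their vertex set, we give the threshold in closed form for all fixed q < p ≤ 1. This proves the conjectured constant 1 for these graphs when p = 1 or when they have $n^{o(1)}$ vertices.

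## 1. Introduction

### 1.1 The model

Let Γ be a graph without isolated vertices on a set $V\subseteq[n]$. Put $k=|V|$ and $m=n-k$. We identify graphs with their edge sets. A *copy* of Γ is its image under a permutation of $[n]$, and we assume there are at least two copies.

Under $P_{\Gamma'}$, the observed graph $G$ contains each pair independently, with probability $p$ if the pair is in the copy Γ′ and with probability $q$ otherwise. Here $0<q<p\le1$.

Let Succ be the minimax probability of identifying the planted copy, over randomized estimators. *Exact recovery* means Succ → 1. The maximum likelihood estimator (MLE) maximizes $|G\cap\Gamma'|$. With uniform tie-breaking it is Bayes for the uniform prior and has constant risk, so it attains Succ.

Write $D(x\|y)$ for the Bernoulli relative entropy, and put

$$D=D(p\|q),\qquad D_*=\max\{D,D(q\|p)\},\qquad J=D+D(q\|p),$$

$$B=-2\log\left(\sqrt{pq}+\sqrt{(1-p)(1-q)}\right),\qquad \Lambda=\max\left\{\frac pq,\frac{1-q}{1-p}\right\},$$

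$$\delta=p-q,\qquad \tau^2=q(1-q),\qquad \chi=\delta/\tau .$$

We have

$$B\le D\le\chi^2,\qquad J\le(4+\log\Lambda)B. \tag{1}$$

The first two inequalities are standard. The last follows by applying $(t-1)\log t\le(4+|\log t|)(\sqrt t-1)^2$ to the likelihood ratio. We call the signal *weak* if Λ → 1. In that case Taylor expansion gives $B\sim\chi^2/4$ and $D_*\sim\chi^2/2$.

### 1.2 Previous results

The most general statement on exact recovery is due to Huleihel [1]. It uses the density

$$\mu=\min_{H\subsetneq\Gamma}\ \max_{H\subsetneq F\subseteq\Gamma}\frac{|F\setminus H|}{|V(F)\setminus V(H)|}\qquad(x/0=\infty).$$

For constant $p,q$, Theorem 1 of [1] states that exact recovery is impossible if $\mu\le(1-\varepsilon)\log n/D$. Theorem 2 of [1] states that it is possible if $\mu\ge C(1+\varepsilon)\log n/D$, with $C=4$ for $p=1$ and $C=16$ otherwise. It is conjectured there that $C=1$.

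Approximate recovery of general graphs is studied in [2, 3, 4]. Hou and Liu [4] list a unified theory of exact recovery as an open problem. Sharp thresholds for exact recovery are known for particular graphs, such as cliques [5] and powers of cycles [6]. For Gaussian noise, Krishnamurthy [7] bounds the error for any finite family of signals by a distance enumerator, with a factor 4 between the exponents in his two bounds.

**Theorem 2 of [1] is false for every C.** Let $d(\Gamma')=|\Gamma\setminus\Gamma'|$, and let $d_0$ be its minimum over copies $\Gamma'\ne\Gamma$. The Hellinger affinity of $P_\Gamma$ and $P_{\Gamma'}$ is $e^{-Bd(\Gamma')}$, so Le Cam's two-point bound gives

$$1-\mathrm{Succ}\ge\tfrac14e^{-2Bd_0}. \tag{2}$$

Let Γ be $K_k$ minus a perfect matching. Then $d_0\le2$, while $\mu=(k-2)/2$ by Lemma 5 below. So exact recovery fails for all fixed $q<p\le1$, even when μ is linear in $n$. The faulty step is the lemma "Uniqueness at full overlap" in [1, §5.1]. Section 6 shows that the theorem also fails if one asks only for the vertex set.

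### 1.3 New results

Let $\mathcal B_t$ be the set of copies with $d(\Gamma')\le t$, including Γ itself. Define the *growth rate*

$$\rho=\max_{d\ge1}\frac{\log|\mathcal B_d|}{d}.$$

Define $\rho_0$ in the same way, counting only copies with vertex set $V$. Thus $\rho_0$ does not depend on $n$.

**Theorem 1 (every graph, all densities).** Let $\Gamma_n$ and $0<q_n<p_n<1$ be arbitrary. Put $\kappa=\min\{J,\Lambda D_*\}$.

* **(a)** If $Bd_0\to\infty$ and $\rho\le(1-\varepsilon)B$ for a fixed $\varepsilon>0$, then Succ → 1. This also holds for $p=1$.
* **(b)** If Succ → 1, then $Bd_0\to\infty$ and $\rho\le(1+o(1))\kappa$.
* **(c)** For every fixed $p,q$, the constant $B$ in (a) cannot be increased, and the constant κ in (b) cannot be lowered below $D_*$.

By (1), $\kappa\le(4+\log\Lambda)B$. For weak signals, $\kappa\sim D_*\sim2B$, so both constants are asymptotically optimal.

Lemma 6 shows that $\rho\asymp\rho_0+(\log n)/\mu$ when $k\le n/2$. Hence, for such $k$ and bounded Λ, exact recovery is equivalent up to constants to

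$$\mu\gtrsim\frac{\log n}{D},\qquad \rho_0\lesssim D,\qquad Dd_0\to\infty.$$

The last two conditions are missing from [1].

The next theorem has no constant gap. Put $x_{\Gamma'}=\mathbf 1_{\Gamma'}-\mathbf 1_\Gamma$. The *local width* of a random vector $z$ indexed by pairs is

$$\max_{d\ge1}\frac1d\,\mathbb E\max_{\Gamma'\in\mathcal B_d}\langle z,x_{\Gamma'}\rangle .$$

Let $w_{p,q}$ be the local width of the centered noise $\xi=\mathbf 1_G-\mathbb E\mathbf 1_G$ under $P_\Gamma$. Let $w$ be the local width of a standard Gaussian vector. It depends only on Γ and $n$.

**Theorem 2 (a sharp threshold for every graph).** Suppose $\Lambda=O(1)$. Suppose also $Bd_0\to\infty$, which is necessary by (2).

* **(a)** Succ → 1 if $\limsup w_{p,q}/\delta<1$, and Succ → 0 if $\liminf w_{p,q}/\delta>1$.
* **(b)** For weak signals the threshold is $(p-q)^2/(q(1-q))=w^2$. That is, Succ → 1 if $\limsup w/\chi<1$, and Succ → 0 if $\liminf w/\chi>1$.
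* **(c)** Fix $p,q$ and $s>0$ such that $p'=(1-s)p$ exceeds $q'=q+s(1-q)$. If Succ is bounded away from 0 at $(p',q')$, then Succ → 1 at $(p,q)$.

Call a sequence of graphs *rigid* if $\rho_0\to0$. By Theorem 1 with $n=k$, this says exactly that the planted edges can be recovered given the vertex set, for all fixed $q<p<1$. Rigid graphs may have many automorphisms. Cliques, bicliques, and random graphs $G(k,r)$ with $kr(1-r)\gg\log k$ are rigid (Section 6).

Let $a$ be the minimum degree of Γ, and let $b$ be the number of vertices of degree $a$.

**Theorem 3 (closed form).** Fix $0<q<p\le1$. Let $\Gamma_n$ be rigid, with $m\ge1$ and $\mu\to\infty$. Put

$$\gamma_n=\min\{\gamma\in[q,p]:\ \mu D(\gamma\|p)\le\log b\},\qquad \Delta_n=D(\gamma_n\|q)-\frac{\log (n-k)}{\mu}.$$

Then Succ → 1 if $\liminf\Delta_n>0$, and Succ → 0 if $\limsup\Delta_n<0$.

The condition μ → ∞ is necessary for exact recovery, because $d_0\le a\le2\mu$ when $m\ge1$.

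**Corollary 4 (the conjecture C = 1).** Let $k\le n/2$.

* **(a)** Fix $0<q<p\le1$. Suppose $\Gamma_n$ is rigid, and that $p=1$, or $b=n^{o(1)}$, or $\log b=o(\mu)$. Then Succ → 1 if $\mu\ge(1+\varepsilon)\log n/D$, and Succ → 0 if $\mu\le(1-\varepsilon)\log n/D$.
* **(b)** Consider any graph sequence with $\mu/\log k\to\infty$. If it is rigid, then $C=1$ works for all fixed $p,q$ and all host sizes $n\ge2k$. If it is not rigid, then for some fixed $p,q$ and $n=2k$, no finite $C$ works.

**Scope and credit.** At $p=1$ we obtain matching conditions only for rigid graphs. Theorem 1(a) and the bound by $J$ use the union bound and Fano's inequality as in [7], and a similar growth exponent for cuts appears in [8]. The bound by $\Lambda D_*$ needs a new argument, based on a discrete version of the innovations process of filtering theory. A related link between widths and Bayesian estimation is used in [9]. Theorem 2(c) is an analogue of the threshold theorem for codes in [10]. The level $\gamma_n$ plays the role of the voting threshold in [5].

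## 2. Three lemmas on μ

For $S\subseteq V$, let $E(S)$ be the set of edges of Γ that meet $S$.

**Lemma 5.** We have $\mu=\min_{\emptyset\ne S\subseteq V}|E(S)|/|S|$. In particular, $a/2\le\mu\le a$.

*Proof.* Call the minimum ν. Given $H\subsetneq\Gamma$, put $S=V\setminus V(H)$. Since $E(S)\subseteq\Gamma\setminus H$, the choice $F=\Gamma$ gives a ratio of at least ν. So $\mu\ge\nu$.

Conversely, let $S$ attain ν and put $H=\Gamma\setminus E(S)$. Then $V(H)=V\setminus S$, since otherwise adding a vertex to $S$ would lower the ratio. For $F\supsetneq H$, put $S'=S\setminus V(F)$. Then

$$|F\setminus H|\le|E(S)|-|E(S')|\le\nu(|S|-|S'|)=\nu\,|V(F)\setminus V(H)|.\qquad∎$$

We use the following **encoding** of a copy $\Gamma'\in\mathcal B_d$. Put $S=V\setminus V(\Gamma')$ and $N=V(\Gamma')\setminus V$. Since $E(S)\subseteq\Gamma\setminus\Gamma'$,

$$|N|=|S|\le d/\mu,\qquad \sum_{v\in S}\deg v\le2d. \tag{3}$$

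Relabel $N$ as $S$, in increasing order. This turns Γ′ into a copy Γ″ on $V$. It contains $\Gamma\cap\Gamma'$, so there are at most $e^{\rho_0d}$ possibilities for Γ″. The triple $(S,N,\Gamma'')$ determines Γ′, and

$$\Gamma\setminus\Gamma'=E(S)\cup(\Gamma\setminus\Gamma''). \tag{4}$$

**Lemma 6.** We have

$$\max\left\{\rho_0,\frac{\log(m+1)}{2\mu}\right\}\le\rho\le\rho_0+\frac{\log(km+1)}{\mu}.$$

*Proof.* Moving a fixed vertex of degree $a$ to each vertex outside $V$ shows that $|\mathcal B_a|\ge m+1$. This gives the lower bound. For the upper bound, the number of pairs $(S,N)$ in the encoding is at most $\sum_{j\le d/\mu}(km)^j\le(km+1)^{d/\mu}$. ∎

The proof of the lower bound in [1] gives the stated constant when the last onion layer has $n^{o(1)}$ vertices. The next lemma removes that restriction for $k\le n/2$ and shows that the error probability tends to 1.

**Lemma 7.** Fix $0<q<p\le1$ and $\varepsilon>0$. For any graph sequence with $m\to\infty$ and $\mu D\le(1-\varepsilon)\log m$, we have Succ → 0.

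*Proof.* Take a minimizer in Lemma 5. Its average degree is at most 2μ, so deleting its vertices of degree above $K=\log^2m$ removes an $o(1)$ fraction of it. The sets $E(\cdot)$ of the components of the remaining induced graph are disjoint. Hence some component $S$, of size $s$, satisfies $d:=|E(S)|\le(1+o(1))\mu s$.

Keep $V\setminus S$ fixed and map $S$ injectively into $S\cup([n]\setminus V)$. There are at least $m^s$ such maps. Two maps that give the same copy differ by an automorphism of $\Gamma[S]$. This graph is connected with degrees at most $K$, so it has at most $sK^{s-1}\le(2K)^s$ automorphisms. We thus obtain $M$ distinct copies, with $\log M\ge(1-o(1))s\log m$.

Let $P_i$ be their laws, and let $P_0$ be the law with only $\Gamma\setminus E(S)$ planted. Put $L_i=dP_i/dP_0$. Under $P_i$, the variable $\log L_i$ has mean $dD\le(1-\varepsilon+o(1))\log M$ and variance $O(d)=O(\log M)$.

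Let $\phi_i(G)$ be the probability that the MLE outputs copy $i$. Since $\sum_i\phi_i\le1$,

$$\mathrm{Succ}=\frac1M\sum_i\mathbb E_i\phi_i\le\max_iP_i\left(L_i>M^{1-\varepsilon/2}\right)+M^{-\varepsilon/2}.$$

This tends to 0 by Chebyshev's inequality. ∎

## 3. Proof of Theorem 1(a) and (b)

**Part (a).** Apply Markov's inequality to the square root of the likelihood ratio. A copy Γ′ ties or beats Γ with probability at most $e^{-Bd(\Gamma')}$. Therefore

$$1-\mathrm{Succ}\le\sum_{\Gamma'\ne\Gamma}e^{-Bd(\Gamma')}\le\int_{d_0}^\infty Be^{-Bt}|\mathcal B_t|\,dt\le\varepsilon^{-1}e^{-\varepsilon Bd_0}\to0 .$$

**Part (b).** Put $\eta=1-\mathrm{Succ}$ and suppose η → 0. By (2), $Bd_0\to\infty$.

Let $d\ge d_0$ attain ρ. Let $X$ be uniform on $\mathcal B_d$, and draw $G$ from $P_X$. Write $h$ for binary entropy. Fano's inequality gives

$$(1-\eta)\rho d-h(\eta)\le I(X;G)\le\mathbb E\,\mathrm{KL}(P_X\|P_\Gamma)\le Jd. \tag{5}$$

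Since $\rho d\ge\log2$, the left side is $(1-o(1))\rho d$. So $\rho\le(1+o(1))J$. If Λ > 2 then $\kappa=J$, and we are done. Assume from now on that Λ ≤ 2.

The idea is that if $G$ carries much information about $X$, we can turn $G$ into an exact sample from $P_\Gamma$ on which $X$ beats Γ.

*Step 1: information is bounded by posterior variance.* Order the pairs $e$. Put $U_e=\mathbf 1\{e\in X\triangle\Gamma\}$ and $Z_e=\mathbf 1\{e\in G\triangle\Gamma\}$. Put $r_e=q$ for $e\notin\Gamma$ and $r_e=1-p$ for $e\in\Gamma$. Given $X$, the $Z_e$ are independent Bernoulli variables with means $r_e+\delta U_e$. Also $r_e+\delta\le\Lambda r_e$ and $\sum_eU_e\le2d$. Define

$$u_e=\mathbb E[U_e\mid Z_{<e}],\qquad \Sigma=\sum_e\mathbb E\,u_e(1-u_e).$$

By the chain rule, $I(X;G)=\sum_e\mathbb E\,i_e(u_e)$, where

$$i_e(u)=f(u)-(1-u)f(0)-uf(1),\qquad f(u)=h(r_e+\delta u).$$

The integral formula for a second divided difference gives

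$$\frac{i_e(u)}{u(1-u)}=\iint_{s,t\ge0,\ s+t\le1}-f''(su+t)\,ds\,dt .$$

This is convex in $u$, because $-h''(x)=1/(x(1-x))$ is convex. Its limits at $u=0$ and $u=1$ are $D(p\|q)$ and $D(q\|p)$, in some order. Hence

$$I(X;G)\le D_*\Sigma. \tag{6}$$

*Step 2: thinning.* Let $\theta_e$ be uniform variables on $[0,1]$, independent of each other and of $(X,G)$. Define

$$W_e=Z_e\,\mathbf 1\left\{\theta_e\le\frac{r_e}{r_e+\delta u_e}\right\},\qquad \mathcal F_e=\sigma(Z_{<e},\theta_{<e}).$$

Given $\mathcal F_e$, the variable $Z_e$ has mean $r_e+\delta u_e$, so $W_e$ has mean $r_e$. The $W_e$ are therefore independent Bernoulli$(r_e)$ variables. Thus $G'=\Gamma\triangle\{e:W_e=1\}$ has law exactly $P_\Gamma$.

Put $Y=\sum_eU_e(W_e-r_e)$. Since $\sum_eU_er_e=(1-\delta)d(X)$,

$$|G'\cap X|-|G'\cap\Gamma|=\sum_eU_eW_e-d(X)=Y-\delta\,d(X).$$

So if $Y>\delta d$, the MLE applied to $G'$ does not return Γ. Consequently

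$$\mathbb P(Y>\delta d)\le\eta. \tag{7}$$

*Step 3: moments of $Y$.* On $\{U_e=1\}$ we have $\mathbb E[W_e\mid\mathcal F_e,X]=r_e+c_e$, where

$$c_e=\frac{\delta r_e(1-u_e)}{r_e+\delta u_e}\in\left[\frac{\delta(1-u_e)}\Lambda,\ \delta\right].$$

Since $c_e$ is $\mathcal F_e$-measurable,

$$\mathbb EY=\sum_e\mathbb E\,u_ec_e\ge\delta\Sigma/\Lambda. \tag{8}$$

Write $Y=\sum_eU_ec_e+\sum_eU_e(W_e-r_e-c_e)$. The first sum lies in $[0,2\delta d]$. The second is a sum of martingale differences, with total variance at most $2d\,p(1-q)\le4d\tau^2$. Since $\chi^2d\ge Bd_0\to\infty$, we get $\|Y\|_2\le(2+o(1))\delta d$.

By (7) and the Cauchy–Schwarz inequality,

$$\mathbb EY\le\delta d+\sqrt\eta\,\|Y\|_2=(1+o(1))\delta d .$$

With (8), this gives $\Sigma\le(1+o(1))\Lambda d$. Then (5) and (6) give $\rho\le(1+o(1))\Lambda D_*$. ∎

Part (c) is proved in Section 6.

## 4. Proof of Theorem 2

We use the Klein–Rio inequality [11, Theorems 1.1 and 1.2]. Let $M$ be a finite maximum of sums $\sum_ef_e(G_e)$, where the $G_e$ are independent and each summand is centered and lies in $[-1,1]$. If each sum has variance at most $\sigma^2$, then

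$$\mathbb P(|M-\mathbb EM|\ge x)\le2\exp\left(-\frac{x^2}{2\sigma^2+4\mathbb EM+3x}\right).$$

Apply this to $M_t=\max_{\Gamma'\in\mathcal B_t}\langle\xi,x_{\Gamma'}\rangle$, with $\sigma^2=(1+\Lambda)t\tau^2$. Note that

$$\frac{\delta}{\tau^2}=\frac\delta q+\frac\delta{1-q}\le2(\Lambda-1). \tag{9}$$

Take $x=\varepsilon'(\mathbb EM_t+\delta t)$ for a fixed $\varepsilon'>0$. The denominator is then $O((\mathbb EM_t+\delta t)\tau^2/\delta)$. Hence

$$\mathbb P\big(|M_t-\mathbb EM_t|\ge\varepsilon'(\mathbb EM_t+\delta t)\big)\le2e^{-c\chi^2t}, \tag{10}$$

where $c>0$ depends only on ε′ and the bound on Λ. We also have $\chi^2d_0\to\infty$ and

$$|G\cap\Gamma'|-|G\cap\Gamma|=\langle\xi,x_{\Gamma'}\rangle-\delta\,d(\Gamma'). \tag{11}$$

**Part (a).** Suppose $w_{p,q}\ge(1+\varepsilon)\delta$, and let $d\ge d_0$ attain $w_{p,q}$. By (10), $M_d>\delta d$ with high probability. By (11), the MLE then fails.

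Suppose instead that $w_{p,q}\le(1-\varepsilon)\delta$. Put $t_j=d_0(1+\varepsilon/4)^j$. Apply (10) with $\varepsilon'=\varepsilon/4$ and take a union bound over $j$. With high probability,

$$M_{t_j}\le(1-\varepsilon/2)\delta t_j<\delta t_{j-1}\qquad\text{for all }j\ge1 .$$

By (11), Γ is then the unique maximizer.

**Part (c).** Delete each present edge of Γ, and add each absent pair outside Γ, independently with probability $s$. The result follows the model with parameters $(p',q')$. Its centered noise ξ′ satisfies $\mathbb E[\xi'\mid G]=(1-s)\xi$. By Jensen's inequality, $w_{p',q'}\ge(1-s)w_{p,q}$.

By (a), applied along subsequences, the hypothesis forces

$$\limsup w_{p',q'}\le p'-q'=(1-s)\delta-s.$$

So $\limsup w_{p,q}<\delta$, and (a) applies.

**Part (b).** We first show that $\rho\le C_0w^2$ for an absolute constant $C_0$. Take a maximal subset of $\mathcal B_t$ whose pairwise distances $|\Gamma_1\setminus\Gamma_2|$ exceed $t/2$, and let $N_t$ be its size. The corresponding vectors are at Euclidean distance at least $\sqrt t$ from each other. Sudakov's minoration gives $\sqrt{t\log N_t}=O(wt)$.

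By symmetry, all balls of a given radius have the same size. So $|\mathcal B_t|\le N_t|\mathcal B_{t/2}|$. Iterating gives $\log|\mathcal B_t|=O(w^2t)$, as claimed.

Pass to a subsequence on which $\rho/\chi^2$ tends to infinity or is bounded. In the first case $w/\chi\to\infty$, and (5) gives $\mathrm{Succ}\le J/\rho+(\log2)/(\rho d_0)\to0$, as required. In the second case, by (a), it suffices to prove

$$w_{p,q}/\tau=w+o(\chi). \tag{12}$$

We apply Lindeberg's method to a smooth maximum, as in [12], and keep the error proportional to $d$. Fix $L>0$, put $\beta=L\chi$, and define

$$F(z)=\frac1\beta\log\sum_{\Gamma'\in\mathcal B_d}e^{\beta\langle z,x_{\Gamma'}\rangle}.$$

This exceeds $\max_{\mathcal B_d}\langle z,x_{\Gamma'}\rangle$ by an amount in $[0,\rho d/\beta]$. Let $\pi_e(z)$ be the probability that $e\in\Gamma'\triangle\Gamma$ under the corresponding Gibbs measure. Then

$$\sum_e\pi_e\le2d,\qquad|\partial_e^2F|\le\beta\pi_e,\qquad|\partial_e^3F|\le\beta^2\pi_e,\qquad|\partial_e\pi_e|\le\beta\pi_e .$$

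Put $\zeta=\xi/\tau$, and let $g$ be an independent standard Gaussian vector. By (9), $|\mathbb E\zeta_e^2-1|\le\delta/\tau^2\to0$ and $\beta|\zeta_e|\le\beta/\tau\to0$. In particular β → 0.

Let $z$ have independent coordinates, equal to $\zeta_e$ with probability $t$ and to $g_e$ otherwise. Write $z^{e\to y}$ for $z$ with coordinate $e$ set to $y$. Then

$$\frac{\partial}{\partial t}\mathbb EF(z)=\sum_e\mathbb E\left[F(z^{e\to\zeta_e})-F(z^{e\to g_e})\right].$$

Expand each term around $z^{e\to0}$, with a third-order remainder. Its absolute value is at most

$$O\left(\frac{\beta\delta}{\tau^2}+\frac{\beta^2}\tau\right)\mathbb E\pi_e(z^{e\to0})=o(\chi)\,\mathbb E\pi_e(z^{e\to0}).$$

By independence, for large $n$,

$$\mathbb E\pi_e(z)\ge\mathbb E\pi_e(z^{e\to0})\,\mathbb Ee^{-\beta|z_e|}\ge\tfrac12\mathbb E\pi_e(z^{e\to0}).$$

Summing over $e$ and integrating over $t\in[0,1]$ gives $|\mathbb EF(\zeta)-\mathbb EF(g)|=o(\chi d)$, uniformly in $d$. Therefore

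$$|w_{p,q}/\tau-w|\le\frac{\rho}{L\chi}+o(\chi).$$

Since $\rho=O(\chi^2)$ and $L$ is arbitrary, (12) follows. ∎

## 5. Proof of Theorem 3

First, $d_0\to\infty$. Indeed, a copy with a different vertex set is at distance at least $a\ge\mu$. Another copy on $V$ at distance $d$ forces $\rho_0d\ge\log2$.

### 5.1 Counting removed and added sets

Call $u,v\in V$ *twins* if $u=v$ or the transposition $(uv)$ is an automorphism of Γ. This is an equivalence relation, and every permutation of a twin class is an automorphism. So each class is a clique or an independent set, and its vertices have the same neighbours outside it.

Let $T$ be the twin class of a vertex of degree $a$, so that $|T|\le b$. Put $V_t=\{v\in V:\deg v\le t\}$.

**Lemma 8.** If $V_t\not\subseteq T$, then $|V_t|\le e^{4\rho_0t}$.

*Proof.* The set $V_t$ contains at least two twin classes. So some $u\in V_t$ has at least $|V_t|/2$ non-twins $v\in V_t$. Each copy $(uv)\Gamma$ differs from Γ and lies in $\mathcal B_{2t}$.

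These copies are distinct. If $(uv)\Gamma=(uv')\Gamma$ with $v\ne v'$, then a 3-cycle on $\{u,v,v'\}$ is an automorphism. The three vertices then have the same outside neighbours and span a triangle or an independent set, so they are twins.

Hence $1+|V_t|/2\le e^{2\rho_0t}$. Squaring proves the claim. ∎

Call $\Gamma\setminus\Gamma'$ the *removed set* of a copy Γ′, and $\Gamma'\setminus\Gamma$ its *added set*. Counting these two families separately is what produces the sharp constant.

**Lemma 9.** Uniformly in $d\ge d_0$, the copies in $\mathcal B_d$ have at most $b^{d/\mu}e^{o(d)}$ distinct removed sets and at most $m^{d/\mu}e^{o(d)}$ distinct added sets.

*Proof.* Use the encoding $(S,N,\Gamma'')$ of Section 2. There are $e^{o(d)}$ choices of Γ″. By (3) and Lemma 8, for every fixed $\lambda>0$ the number of choices of $S\setminus T$ is at most

$$e^{2\lambda d}\prod_{v\in V\setminus T}\left(1+e^{-\lambda\deg v}\right)\le\exp\Big(2\lambda d+\sum_{t\ge a}e^{(4\rho_0-\lambda)t}\Big)=e^{2\lambda d+o(1)}.$$

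This number is therefore $e^{o(d)}$. There are at most $(b+1)^{d/\mu}=b^{d/\mu}e^{o(d)}$ choices of $S\cap T$. By (4), this proves the bound on removed sets.

Similarly, for each fixed value of $S\cap T$, the number of copies in $\mathcal B_d$ is at most some $Q=m^{d/\mu}e^{o(d)}$. Fix $s\le d/\mu$. At most $Q\binom{|T|}s$ copies have $|S\cap T|=s$.

Let $A$ be the added set of one of these copies, and let $U$ be the set of vertices of $T$ that meet $A$. Then $|U|\le2d$ and $U\cap S=\emptyset$. Permutations of $T\setminus U$ fix both Γ and $A$. So at least $\binom{|T|-|U|}s$ of these copies have added set $A$. The number of their added sets is therefore at most

$$Q\,\frac{\binom{|T|}s}{\binom{|T|-u}s},$$

where $u$ is the largest value of $|U|$ that occurs. This ratio of binomials is nonincreasing in $|T|\ge s+u$, so it is at most $\binom{s+u}s\le\binom{s+2d}s$. Finally, $\sum_{s\le d/\mu}\binom{s+2d}s=e^{o(d)}$, because μ → ∞. ∎

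It suffices to prove Theorem 3 along subsequences on which

$$\gamma_n\to\gamma,\qquad \frac{\log b}\mu\to x,\qquad \frac{\log m}\mu\to y,\qquad x,y\in[0,\infty].$$

### 5.2 Recovery when $y<D(\gamma\|q)$

Here $\gamma>q$. Choose $\gamma'\in(q,\gamma)$ with $y<D(\gamma'\|q)$. By Chernoff's bound and Lemma 9, the probability that some nonempty added set $A$ has $|G\cap A|\ge\gamma'|A|$ is at most

$$\sum_{d\ge d_0}\exp\big(d\,[\,y-D(\gamma'\|q)+o(1)\,]\big)\to0 .$$

Suppose $p<1$. Since $\gamma_n>q$ for large $n$, we have $\mu D(\gamma_n\|p)=\log b$. So $x=D(\gamma\|p)<D(\gamma'\|p)$. The same union bound shows that, with high probability, every nonempty removed set $R$ has $|G\cap R|>\gamma'|R|$. If $p=1$, this holds always.

The added and removed sets of a copy have equal size. Hence, with high probability, Γ strictly beats every other copy.

### 5.3 Failure when $y>D(\gamma\|q)$

If $y>D$, apply Lemma 7. Otherwise $\gamma<p$. Then $p<1$ and $x\ge D(\gamma\|p)>0$, so $b$ is at least exponential in $a$.

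Lemma 8 now gives $V_a=T$, so $|T|=b$. The class $T$ is independent, since $b>a+1$. Lemma 8 also shows that every vertex outside $T$ has degree at least $(\log b)/(4\rho_0)\gg a$. For any $S\subseteq V$, it follows that $|S\cap T|\le|E(S)|/a$ and $|S\setminus T|=o(|E(S)|/a)$. By Lemma 5, $\mu\sim a$.

Choose $\gamma'\in(\gamma,p)$ with $D(\gamma'\|q)<y$. Then also $D(\gamma'\|p)<x$. Let $N_0$ be the common neighbourhood of $T$, so that $|N_0|=a$.

Count the $G$-neighbours that a vertex has in $N_0$. For the $b$ vertices of $T$, these counts are independent $\mathrm{Bin}(a,p)$ variables. For the $m$ vertices outside $V$, they are independent $\mathrm{Bin}(a,q)$ variables. By Cramér's theorem,

$$\mathbb P(\mathrm{Bin}(a,p)<\gamma'a)=e^{-aD(\gamma'\|p)+o(a)},\qquad \mathbb P(\mathrm{Bin}(a,q)>\gamma'a)=e^{-aD(\gamma'\|q)+o(a)}.$$

So with high probability some $v\in T$ has count below $\gamma'a$, and some $v'\notin V$ has count above $\gamma'a$. Moving $v$ to $v'$ gives a copy that strictly beats Γ. Hence Succ → 0. ∎

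## 6. Consequences and examples

**Proof of Corollary 4.** (a) The negative half is Lemma 7. Suppose $\mu\ge(1+\varepsilon)\log n/D$. Each of the three alternative hypotheses gives $\gamma_n\to p$. So $\liminf\Delta_n\ge D-D/(1+\varepsilon)>0$, and Theorem 3 applies.

(b) In the rigid case, $\log b\le\log k=o(\mu)$, so (a) applies. Otherwise choose $q<p<1$ so close that $J<\limsup\rho_0$. Since $\rho\ge\rho_0$, Theorem 1(b) rules out exact recovery. Yet $\mu/\log n\to\infty$ for $n=2k$. ∎

**Rigid graphs.** A clique has $\rho_0=0$.

Two copies of a biclique on $V$ differ by the edges of a cut. If its smaller side has $j$ vertices, then $2d(\Gamma')=j(k-j)\ge jk/2$. Hence $\rho_0\le4\log(k+1)/k$.

For $G(k,r)$ we use the classical asymmetry argument of Erdős and Rényi [13]. A permutation π that moves $j$ vertices moves at least $j(k-2)/2$ pairs. Among these we can choose at least $j(k-2)/6$ disjoint couples $\{e,\pi e\}$. Each couple contains exactly one edge with probability $2r(1-r)$, independently of the others.

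Suppose $kr(1-r)\gg\log k$. At most $k^j$ permutations move $j$ vertices. Chernoff's bound and a union bound then give, with high probability, $d(\pi\Gamma)\ge c\,jkr(1-r)$ for all π, with $c>0$ absolute. Hence $\rho_0=O(\log k/(kr(1-r)))\to0$.

**Proof of Theorem 1(c).** Fix $x,y>0$. Take $\Gamma=K_{a,b}$ with $b=\lceil e^{xa}\rceil$, $m=\lceil e^{ya}\rceil$ and $a\to\infty$. This sequence is rigid, $\mu=ab/(a+b)\sim a$, and $d_0\to\infty$. Moving one vertex gives $bm$ copies at distance $a$. Together with Lemma 6, this shows $\rho\to x+y$.

Fix $\gamma\in(q,p)$. By Theorem 3, Succ → 1 if $x<D(\gamma\|p)$ and $y<D(\gamma\|q)$. If both inequalities are reversed, Succ → 0. So both outcomes occur with ρ arbitrarily close to

$$D(\gamma\|p)+D(\gamma\|q).$$

This sum equals $B$ at $\gamma=\sqrt{pq}\,e^{B/2}$. It tends to $D_*$ at one endpoint of $(q,p)$. ∎

**The density μ does not govern the vertex set either.** Fix $q<p\le1$. Let Γ be a clique on $\ell=\lfloor n/3\rfloor$ vertices, together with one further vertex of degree $a=\lfloor n^{1/3}\rfloor$. Then $\mu\ge a/2\gg\log n$.

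Reveal the clique, and choose the neighbourhood of the extra vertex uniformly at random. The law of the observed edges from this vertex to the clique has chi-square divergence from pure noise equal to

$$\mathbb E(1+\chi^2)^{|N_1\cap N_2|}-1\le e^{\chi^2a^2/\ell}-1\to0,$$

where $N_1,N_2$ are independent uniform $a$-subsets of the clique. So two candidates for the extra vertex cannot be distinguished, and the vertex set cannot be recovered.

**Theorem 1(b) needs p < 1.** Let Γ be $K_n$ minus the edges of a $K_s$, where $s\to\infty$ and $s=o(\log n)$. Then $\rho\ge\log(n-s)/(s-1)\to\infty$. Yet for $p=1$ and fixed $q$, the non-edges of $G$ identify the $s$ special vertices with high probability. So no finite bound on ρ is necessary at $p=1$. A criterion for non-rigid graphs at $p=1$ remains open.
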